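# Creep of periodic elastic systems in a random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pinned periodic system driven by a small force $f$ is expected to creep with velocity $v\sim\exp(-Cf^{-\mu}/T)$, where $\mu=1/2$ for the three-dimensional Bragg glass. This prediction rests on scaling arguments and on a one-loop expansion around four dimensions. We prove it, up to logarithmic factors in the barrier, for a lattice charge density wave with uniformly random phases. The elastic couplings have a finite stiffness and a weak algebraic tail. Matching upper and lower bounds on $v$ are obtained from the stochastic dynamics directly in $D=3$. They hold in the thermodynamic limit, at all temperatures below a constant times $f/\ln(1/f)$. For an elasticity $|q|^\alpha$ with $\alpha<2$ and $\alpha<D\le2\alpha$, the same proof gives $\mu=(D-\alpha)/\alpha$. The method is an exact mapping of metastable states, for any prescribed barrier height, to random spanning trees. It also determines the size of the thermal nucleus.

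## I. INTRODUCTION

Domain walls, vortex lattices and charge density waves (CDW) are pinned by impurities. Below the depinning threshold they move only by thermal activation. The barriers are believed to diverge as the force $f$ vanishes, which leads to the creep law [1]

$$v\sim\exp\left(-Cf^{-\mu}/T\right),\qquad \mu=\frac{D-2+2\zeta}{2-\zeta},\tag{1.1}$$

where $D$ is the internal dimension and $\zeta$ the equilibrium roughness exponent. Periodic systems form a separate universality class with $\zeta=0$, the Bragg glass [2,3]. In $D=3$ this gives Nattermann's value $\mu=1/2$ [2], which agrees with simulations of flux lines [4].

The argument behind (1.1) assumes that barriers scale like static energy differences, and that a typical barrier controls the motion. Chauve, Giamarchi and Le Doussal [5] obtained (1.1) from the equation of motion by a functional renormalization group at finite temperature and velocity (see also [6]). Their calculation is of first order in $4-D$, and it uses properties of the flow which they left to be checked. The role of rare barriers has also been questioned [7].

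Later progress has largely concerned interfaces. Kolton, Rosso, Giamarchi and Krauth [8] showed that as $T\to0$ a finite sample follows an ordered sequence of metastable states. This led to detailed numerical studies of the activation and avalanche lengths [9]. Rigorous work has addressed pinning at $T=0$ and ground-state roughness [10]. To our knowledge the creep exponent has not been proved for any model of the Bragg glass.

We give such a proof for a one-component periodic system on a lattice. The result is

$$T\ln(1/v)=f^{-1/2}\qquad(D=3)\tag{1.2}$$

up to powers of $\ln(1/f)$, with an analogous formula for long-range elasticity. There is no expansion in the dimension or in the disorder, and no hypothesis on the roughness or on the barriers. Two restrictions should be stated at once. The temperature must be low, $T\lesssim f/\ln(1/f)$. The couplings must have an algebraic tail, so that purely nearest-neighbor elasticity is not covered.

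The method starts from the relation between CDWs and sandpiles [11]. Recurrent sandpile states correspond to spanning trees through burning algorithms [12], and Backman [13] extended this correspondence to sandpiles in which prescribed clusters topple together. We adapt it to moves limited by an energy barrier, using an ordering property close to the no-passing rules of Refs. [8,14]. The main new step is to bound the threshold force of such moves, from both sides, by geometric properties of the tree.

Section II defines the model and states the result, and Section III gives the physical picture. The mapping to trees is constructed in Section IV. It is applied to depinning by collective moves in Section V and to creep in Section VI. Appendix A collects the notations, Appendix B the estimates on trees, and Appendix C the bound on activated motion in a large sample.

## II. ELASTICITY, DISORDER AND DYNAMICS

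The sites $x$ form a torus $V=(\mathbb Z/M\mathbb Z)^D$, with $M$ odd and $N=M^D$. The displacement takes values $u_x\in\varphi_x+\mathbb Z$, where the phases $\varphi_x$ are independent and uniform on $[0,1)$. The energy is

$$H_f(u)=\frac12\sum_{\{x,y\}}c(x-y)(u_x-u_y)^2-f\sum_xu_x=\frac12\langle u,Ku\rangle-f\sum_xu_x .\tag{2.1}$$

The couplings are even, with $c(0)=0$ and $\sum_{x\in\mathbb Z^D}c(x)=1$. For $x\ne0$ they satisfy

$$c(x)\asymp|x|^{-D-\alpha}\,[\ln(2+|x|)]^{-a}.\tag{2.2}$$

We treat two cases together.

(i) $D=3$, $\alpha=2$, $a>1$. The second moment of $c$ is finite, so the elastic energy is of the usual $q^2$ form. The tail may be arbitrarily weak compared with the nearest-neighbor coupling.

(ii) $0<\alpha<2$, $a=0$, $\alpha<D\le2\alpha$. The elastic energy is of order $|q|^\alpha$.

In both cases, with $\bar c(r)=\sum_{|x|>r}c(x)$,

$$\bar c(r)\le Cr^{-\alpha},\qquad \sum_xc(x)\min(|x|^2,r^2)\le Cr^{2-\alpha}.\tag{2.3}$$

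The form (2.1) also describes piecewise parabolic pinning of any strength $g>0$, with $u_x$ labelling the occupied well. Minimizing $H_f(w)+\frac g2\sum_x(w_x-u_x)^2$ over real $w$ gives (2.1) with $K$ replaced by $gK(g+K)^{-1}$. The new couplings are $g^2\sum_{n\ge1}(1+g)^{-n-1}c^{*n}(x)$. They obey (2.2), since $c^{*n}(x)\le n\max_{|y|\ge|x|/n}c(y)$.

The dynamics is of Metropolis type: $u_x\to u_x\pm1$ at rate $\min(1,e^{-\Delta H_f/T})$. Call $u$ modulo global shifts the *shape*. The quantity $\sqrt{H_0}$ has bounded jumps, and its drift is below a negative constant outside a finite set of shapes. The shape therefore has a unique stationary law $\pi$ with exponential tails. The velocity $v=\lim_{t\to\infty}u_x(t)/t$ exists and depends only on the sample, $f$ and $T$.

**Main result.** *Let $\mu=(D-\alpha)/\alpha$ and $\Lambda=\ln(1/f)$. There are constants $f_0$ and $C$, depending only on the couplings, such that for every $0<f<f_0$ the following holds with probability tending to one as $M\to\infty$. For all $0<T\le f/(C\Lambda)$,*

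$$\exp\left(-\Lambda^{C}\frac{f^{-\mu}}{T}\right)\le v\le\exp\left(-\Lambda^{-C}\frac{f^{-\mu}}{T}\right).\tag{2.4}$$

The bounds do not depend on $M$, and the set of admissible samples does not depend on $T$. The limits $M\to\infty$ and $T\to0$ can thus be taken in either order.

## III. PRELIMINARY ARGUMENTS

This section is heuristic and is not used in the proof. Advancing a region of size $R$ by one period should cost an energy $R^{D-\alpha}$ and gain $fR^D$. Balancing the two gives

$$R_T\sim f^{-1/\alpha},\qquad \text{barrier}\sim fR_T^D\sim f^{-\mu}.\tag{3.1}$$

To justify (3.1) we turn the question around. We allow a class of collective moves and ask for the force needed to keep the system sliding with these moves alone.

Suppose that each move involves far fewer than $R^D$ sites. The two ends of most bonds of length $R$ then advance in different moves, and part of their elastic energy is dissipated. These bonds have total strength about $R^{-\alpha}$ per site, so the threshold should be at least of this order.

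Conversely, a region of size $R$ can be advanced one subregion at a time. At scale $r$ only the bonds of the current subregion remain to be paid for, at a cost $r^{D-\alpha}$. Summing over scales suggests that a barrier $R^{D-\alpha}$ is sufficient. The spanning tree will supply the subregions.

## IV. METASTABLE STATES AND SPANNING TREES

### A. Formalism and exact relations

Let $z=f-Ku$ be the local force. In this section $f$ may be any deterministic function of $x$. Advancing a set $A$ by one period changes the energy by

$$E_z(A)=\tfrac12c(A,A^c)-z(A).\tag{4.1}$$

For disjoint sets,

$$E_z(A\cup A')=E_z(A)+E_z(A')-c(A,A').\tag{4.2}$$

We call a nonempty set $A$ *ready* if $E_z(A)\le0$ and $A$ is allowed by the rule in use. Two rules will be needed.

* *Volume rule:* $|A|\le S$.
* *Barrier rule:* $A$ has diameter at most $\ell$, and it can be enumerated so that every initial segment $A'$ has $E_z(A')\le B$.

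We say that $z$ is *stable on* $U$ if $U$ contains no ready set. This depends only on the restriction of $z$ to $U$, and it is preserved when $z$ or $U$ decreases. Single sites are always allowed, so stability implies $z_x<1/2$ on $U$.

Both rules have a *splitting property*: if $z$ is unstable on $U$ and $P\subset U$, then either $z$ is unstable on $P$, or $z'=z+c(\cdot,P)$ is unstable on $U\setminus P$. Indeed (4.2) gives, for every $A$,

$$E_z(A\cap P)+E_{z'}(A\setminus P)\le E_z(A).\tag{4.3}$$

For the volume rule this suffices. For the barrier rule, take the shortest initial segment of a ready set for which one of the two parts is nonempty and has nonpositive energy. On shorter segments both terms on the left of (4.3) are nonnegative, so each is at most $B$. That part is therefore ready.

Now fix a site $o$ and its displacement $u_o$, and let $V'=V\setminus\{o\}$. Let $K_o$ be the restriction of $K$ to $V'$. Its inverse has nonnegative entries. Configurations stable on $V'$ exist, since one can make $z\le0$ there. They are bounded below, since $z<1/2$.

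If $u$ and $u'$ are stable on $V'$, so is $m=\min(u,u')$. To see this, take $P=\{x:u_x<u'_x\}$. On $P$ we have $z(m)\le z(u)$. On $V'\setminus P$ we have $z(m)+c(\cdot,P)\le z(u')$. Both alternatives of the splitting property are thus excluded.

There is hence a *least* stable configuration $u^-$. Denote its force on $V'$ by $z^-$. It has three properties.

First, it carries the largest total force. Any configuration stable on $V'$ is $u=u^-+n$ with $n\ge0$ and $n_o=0$, and $\sum_{V'}(Kn)_x=\sum_xc(x-o)n_x\ge0$. So

$$z(V')\le\Phi\equiv z^-(V').\tag{4.4}$$

Second, it is *recurrent*: for every nonempty $U\subset V'$, the force $z^-+c(\cdot,U^c)$ is unstable on $U$. Indeed $u^--1_U$ is unstable on $V'$. Apply the splitting property with $P=U$. The second alternative would make $z^-$ unstable, so the first one holds.

Third, its law is explicit. The forces on $V'$ of all configurations form a coset of the lattice $K_o\mathbb Z^{V'}$. This coset is uniformly distributed, because the phases are. Since $z^-$ selects one point in each coset, it is uniform on a fundamental domain $\mathcal R$ of volume $\det K_o$. In particular, the law of $\Phi$ does not depend on $f$.

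### B. Burning

Regard each pair $e=\{x,y\}$ as an edge of weight $c_e=c(x-y)$. Order the edges by increasing length, breaking ties in a fixed way. Initially only $o$ is burnt, the unburnt set is $U=V'$, and $\tilde z=z^-$. Repeat the following step.

*Examine the first edge $e$, not yet examined, that has exactly one endpoint $x$ in $U$. Increase $\tilde z_x$ continuously by at most $c_e$. If $\tilde z$ becomes unstable on $U$, stop the increase at that instant, burn $x$, and add $e$ to a set $\mathcal T$.*

Once $x$ is removed, $\tilde z$ is again stable on $U$. The procedure cannot stall while $U\ne\emptyset$: we would then have $\tilde z=z^-+c(\cdot,U^c)$ on $U$, which is unstable by recurrence. So $\mathcal T$ is a spanning tree.

The tree determines the whole sequence of examinations, and hence the loads received by each site before its last one. Fix the tree, and fix the values of $z^-$ at the sites that burn after $x$. The value of $\tilde z_x$ at which $x$ burns is then determined. Thus $z^-_x$ lies in an interval of length $c_e$, where $e$ is the edge that burns $x$.

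Integrating the coordinates in their order of burning, the part of $\mathcal R$ that produces a given tree has volume at most $\prod_{e\in\mathcal T}c_e$. By the matrix-tree theorem these bounds add up to $\det K_o$, the full volume. They are therefore all equalities:

$$\mathbb P(\mathcal T)=\frac{1}{\det K_o}\prod_{e\in\mathcal T}c_e .\tag{4.5}$$

This is the weighted uniform spanning tree, for both rules and all values of $S$, $B$ and $\ell$.

### C. Geometry of the tree

An *$r$-cluster* is a connected component of $\mathcal T$ after the edges longer than $r$ are deleted. Appendix B proves two estimates in the limit $M\to\infty$. Together they say that $r$-clusters have size $r$ and fill space, up to logarithms.

For $r,\lambda\ge1$,

$$\mathbb P(\text{the $r$-cluster of $x$ has diameter}>\lambda r)\le C(\lambda r)^D\exp\left[-\frac{\lambda}{C\ln^a(2+r)}\right].\tag{4.6}$$

For large $r$ and $r<|x-y|\le2r$,

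$$\mathbb P\big(x,y\text{ are joined inside }Q(x,r\ln^Cr)\text{ by tree edges of length}\le r\big)\ge(\ln r)^{-C}.\tag{4.7}$$

We also use Theorem 3.1 of Pemantle and Peres [15], which applies to the measure (4.5). If a function $F$ of edge sets changes by at most $b$ when one edge is added or removed, then

$$\mathbb P\big(|F(\mathcal T)-\mathbb EF|\ge s\big)\le2\exp\left(-\frac{s^2}{8b^2N}\right).\tag{4.8}$$

## V. DEPINNING BY COLLECTIVE MOVES

### A. Moves of bounded volume

We use the volume rule and bound $\Phi$ from below. Group the sites into blocks as they burn. Let $X$ be the union of $\{o\}$ and the blocks already formed; it will always contain the burnt sites.

When a site $x\notin X$ burns, some set $A\subset U$ is ready for $\tilde z$. It contains $x$, because $\tilde z$ is stable on $U\setminus\{x\}$. We make $P=A\setminus X$ a new block. Since $A\cap X\subset U\setminus\{x\}$, we have $E_{\tilde z}(A\cap X)\ge0$. Then (4.2) gives $E_{\tilde z}(P)\le c(P,A\cap X)$, that is,

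$$z^-(P)\ge\tfrac12c(P,P^c)-(\text{load received by }P)-c(P,A\cap X).$$

The two subtracted terms come from disjoint sets of edges between $P$ and $X$. The first are examined edges with a burnt endpoint, and the second lie inside $A$.

Now sum over the blocks. The terms $\frac12c(P,P^c)$ count each edge between two blocks once, and each edge at $o$ with a factor $1/2$. An edge that is never examined therefore contributes its weight, unless it joins a site of some block $P$ to a site of the corresponding set $A$. There are at most $NS$ such exceptions. For any family $\mathcal L$ of edges with weights at most $c_*$, we obtain

$$\Phi\ \ge\sum_{e\in\mathcal L,\ e\text{ never examined}}c_e\ -\ NSc_*-\tfrac12 .\tag{5.1}$$

Take for $\mathcal L$ the edges with lengths in $(r,2r]$, and $c_*=Cr^{-D-\alpha}$. Such an edge is never examined if its endpoints lie in the same $r$-cluster. As long as only one endpoint is burnt, a shorter edge on the tree path between them has priority.

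The sum in (5.1) is thus at least the total weight $F$ of the edges of $\mathcal L$ whose endpoints satisfy the event in (4.7). We have $\mathbb EF\ge Nr^{-\alpha}(\ln r)^{-C}$. Changing one edge changes $F$ by at most $C(r\ln^Cr)^D$. By (4.8), $F\ge\frac12\mathbb EF$ with probability tending to one.

Choose $r=f^{-1/\alpha}\Lambda^{-p}$, with the constant $p$ large enough that $\frac12\mathbb EF\ge6fN$. Choose

$$S=\lfloor f/c_*\rfloor\ \ge\ f^{-D/\alpha}\Lambda^{-C}.\tag{5.2}$$

For large $M$, (5.1) then gives $\Phi\ge4fN+S$.

Apply this at the uniform force $4f$. The forces on $V$ add up to $4fN$, so $u^-$ has $z_o\le-S$. A set of at most $S$ sites containing $o$ then has $z(A)<0$ and is not ready. We conclude:

*With probability tending to one, there is a configuration $u^*$ in which, at force $4f$, advancing any set of at most $S$ sites raises the energy.*

### B. Moves of bounded barrier

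We now use the barrier rule and bound $\Phi$ from above. Take $L=2^J\asymp f^{-1/\alpha}$ with $\bar c(L)\le f/8$. Set

$$\lambda=\Lambda^{a+2},\qquad\ell=2\lambda L,\qquad B=C\lambda^DL^{D-\alpha}\le\Lambda^{C}f^{-\mu}.\tag{5.3}$$

Call $x$ *good* if, for each $0\le j\le J$, every $2^j$-cluster that meets $Q=Q(x,\lambda L)$ has diameter at most $\lambda2^j$. Otherwise call it *bad*.

Call an edge *waiting* if it is unexamined and has exactly one burnt endpoint. An edge longer than $2^j$ is examined only when no edge of length at most $2^j$ is waiting. The $2^j$-clusters therefore burn one after another. Moreover, every waiting edge of length at most $2^j$ starts from the $2^j$-cluster of the last burnt site. For good $x$, the waiting edges inside $Q$ thus have total weight at most

$$\sum_{j=0}^J(\lambda2^j+1)^D\,\bar c(2^{j-1})+(\ell+1)^D\,\bar c(L)\le B$$

at all times. This fixes the constant in the definition of $B$.

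It follows that the barrier constraint is never felt near a good site. More precisely, whenever $\tilde z$ is stable on $U$ during the burning,

$$E_{\tilde z}(A)>0\quad\text{for every nonempty }A\subset Q\cap U.\tag{5.4}$$

We prove (5.4) by induction on $|U|$. Suppose that $E_{\tilde z}(A)\le0$, and enumerate $A$ in the order in which it will burn. Let $A'$ be a proper nonempty initial segment and $A''=A\setminus A'$.

Consider the moment just after the last site of $A'$ burns. Let $w$ be the weight of the edges from $A'$ to $A''$ examined by then. The force on $A''$ has increased by at least $w$, and the induction hypothesis applies at that moment. Hence $E_{\tilde z}(A'')>w$ for the original $\tilde z$. By (4.2),

$$E_{\tilde z}(A')\le c(A',A'')-w\le B,$$

since the remaining edges from $A'$ to $A''$ are waiting. So $A$ is ready, which contradicts stability and proves (5.4).

Let $P$ be an $L$-cluster that does not contain $o$. When its first site burns, it has received the full weight $w(P)$ of the edges of length at most $L$ that join it to earlier clusters. If $P$ contains a good site $x$, then $P\subset Q(x,\lambda L)$. By (5.4) and continuity,

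$$z^-(P)+w(P)\le\tfrac12c(P,P^c).$$

For the other clusters we use single-site stability, which bounds the left side by $|P|/2$. The cluster of $o$ either consists of bad sites or has at most $(\ell+1)^D$ sites. On summing over clusters, the short edges between clusters cancel and we find

$$\Phi\le\tfrac12N\bar c(L)+\tfrac12N_{\rm bad}+\tfrac12(\ell+1)^D.\tag{5.5}$$

By (4.6) and a union bound, a site is bad with probability at most $f/16$, for small $f$ and large $M$. Whether $x$ is bad depends only on the edges inside $Q(x,3\lambda L)$. One edge therefore changes $N_{\rm bad}$ by at most $C\ell^D$. By (4.8) and (5.5),

$$\mathbb P(\Phi>fN/4)\le2\exp(-f^{C}N).\tag{5.6}$$

### C. Density of unstable regions

A single ready set would not give a velocity independent of $M$. We need a positive density of them in every configuration, and the exponential bound (5.6) provides it.

Let $h\ge0$ be an integer field with $\sum_xh_x\le\delta N$, where $\delta<f/8$. Apply the force $f/2-h_x$. A configuration stable on $V$ would have $(f/2-\delta)N\le z(V)\le\Phi+\frac12$, by (4.4). The probability that one exists is therefore bounded by (5.6).

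There are at most $\exp[C\delta\ln(1/\delta)N]$ such fields $h$. Take $\delta$ to be a sufficiently high power of $f$. With probability tending to one, there is then no stable configuration for any of them.

Given any $u$, let $z'=f/2-Ku$, and let $Y(u)$ be the union of the sets that are ready for $z'$. Put $h_x=\lceil(z'_x)_+\rceil$ on $Y$ and $h_x=0$ elsewhere. A set that is ready for $z'-h$ is ready for $z'$, so it lies in $Y$. There $z'-h\le0$, which is impossible for a ready set. Thus $z'-h$ is stable, and so $\sum_xh_x>\delta N$. In terms of the actual force $z=f-Ku$,

$$2|Y(u)|+\sum_x(z_x-1)_+>\delta N\qquad\text{for every }u.\tag{5.7}$$

## VI. CREEP

### A. Derivation of the creep law

Fix a sample in which $u^*$ exists and (5.7) holds, and let $T\le f/(C\Lambda)$.

At force $3f$, advancing a set of $s\le S$ sites from $u^*$ costs at least $fs$. The configuration $u^*$ and its integer translates are thus protected by a barrier $fS$. In a large sample this barrier is always being crossed somewhere. Appendix C shows that this only changes a constant in the exponent:

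$$v\le\exp(-fS/CT).\tag{6.1}$$

Together with (5.2), this is the upper bound in (2.4).

For the lower bound we use the entropy production [16]. If $v$ were too small, the steady state would be in local equilibrium, which is incompatible with (5.7).

Let $j$ and $j'$ be the stationary fluxes from the shape $u$ to $u+1_x$ and back. Define

$$\sigma(u,x)=(j-j')\ln(j/j')\ \ge\ (\sqrt j-\sqrt{j'})^2,\qquad\sigma_x=\sum_u\sigma(u,x).$$

The logarithm equals $f/T$ plus a difference of the function $\ln\pi+H_0/T$. That difference has zero stationary mean, the sums being convergent by the exponential tails of $\pi$. Hence

$$\sum_x\sigma_x=Nfv/T.\tag{6.2}$$

Suppose that $x_1,\dots,x_k$ enumerates a set that is ready for $z'$ in the configuration $u$. Let $u^0=u,u^1,\dots,u^k$ be the successive configurations. At force $f$ their energies relative to $u$ satisfy $E_i\le B$ and $E_k\le-fk/2$.

Put $\rho_i=\pi(u^i)e^{E_i/T}$. The two fluxes on step $i$ are $\rho_{i-1}$ and $\rho_i$ multiplied by the same factor $e^{-\max(E_{i-1},E_i)/T}\ge e^{-B/T}$. Therefore

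$$(\sqrt{\rho_{i-1}}-\sqrt{\rho_i})^2\le e^{B/T}\sigma(u^{i-1},x_i).$$

The Cauchy–Schwarz inequality along the path gives

$$\pi(u)\le2\pi(u^k)e^{-fk/2T}+2ke^{B/T}\sum_{i=1}^k\sigma(u^{i-1},x_i).\tag{6.3}$$

Let $W=(2\ell+1)^D$. At most $W^{k-1}$ enumerations of length $k$ have a given site in a given position. Summing (6.3) over $u$ and over enumerations, and using (6.2),

$$\frac{\langle|Y|\rangle_\pi}{N}\le\sum_{k\le W}2kW^{k-1}\left[e^{-fk/2T}+k^2e^{B/T}\frac{fv}{T}\right].\tag{6.4}$$

It remains to bound the second term of (5.7). If $z_x>1$, advancing $x$ releases an energy $g\ge z_x-\frac12$. Then $j=\pi(u)$ and $j'=\pi(u+1_x)e^{-g/T}$. Either $\pi(u)\le\pi(u+1_x)e^{-g/2T}$, or $j'\le je^{-g/2T}$. In the second case $\sigma(u,x)\ge\pi(u)g/4T$. Adding the two cases,

$$\frac1N\sum_x\langle(z_x-1)_+\rangle_\pi\le e^{-1/4T}+4fv.\tag{6.5}$$

Now average (5.7) with $\pi$. Both $W$ and $1/\delta$ are bounded by powers of $1/f$. For $T\le f/(C\Lambda)$, the terms of (6.4) and (6.5) that do not contain $v$ therefore contribute less than $\delta/2$. We are left with

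$$v\ge\frac{\delta T}{Cf}\,W^{-W-3}e^{-B/T}.\tag{6.6}$$

Since $TW\le fW\le\Lambda^Cf^{-\mu}$, the prefactor can be absorbed in the exponent. Equations (5.3) and (6.6) give the lower bound in (2.4).

### B. Discussion

The two assumptions of the scaling argument are not needed above. The barrier is bounded from below by $fS$ and from above by $B$, and the two bounds agree up to logarithms. Rare regions enter only through the term $N_{\rm bad}$ in (5.5). They shift the threshold by an amount proportional to their density and cannot stop the motion. In the range of (2.4) there is thus no zero-velocity phase of the kind considered for interfaces in Ref. [7].

The size of the nucleus is also determined. In $u^*$, every forward rearrangement that lowers the energy has volume larger than $f^{-D/\alpha}\Lambda^{-C}$. In every configuration there is one of diameter at most $f^{-1/\alpha}\Lambda^C$. For $D=3$ and $\alpha=2$, this is the scale $R_T\sim f^{-1/2}$ of Ref. [5].

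Finally, the tree law (4.5) is the same for every barrier $B$ as for $S=1$, which is ordinary depinning at $T=0$. This exact identity is in line with the depinning-like regime predicted in Ref. [5] beyond $R_T$. It does not by itself determine the avalanche length.

### C. Open questions

The first open case is nearest-neighbor elasticity. The construction of Sections IV A and IV B applies to it unchanged. However, (5.1) is useful only when each site has many weak bonds, and our choice of clusters also relies on long edges. We expect the same exponent but have not proved it.

The second is the limit $f\to0$ at fixed $T$. Our estimates compare energies, and the condition on $T$ makes the entropy of local excitations negligible. Removing it would require a version of Section IV for free energies. We have also not treated Langevin dynamics or displacements with several components, and the logarithms in (2.4) are presumably not optimal.

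## VII. CONCLUSION

We have proved the low-temperature creep law for a periodic elastic system with random phases. The exponent is $\mu=1/2$ in three dimensions for the couplings of finite stiffness defined in Section II, and $\mu=(D-\alpha)/\alpha$ for long-range elasticity. For these models, the one-loop result of Ref. [5] is replaced by two-sided bounds that hold in the physical dimension and in the thermodynamic limit. They follow from a single exact fact: for any allowed volume or barrier, the least metastable state is encoded by a weighted uniform spanning tree.

## APPENDIX A: NOTATIONS

Distances and diameters refer to the maximum norm. On the torus, $x-y$ is taken in the centered cube. We write $Q(x,r)=\{y:|y-x|\le r\}$ and $Q_r=Q(0,r)$.

For sets, $z(A)=\sum_{x\in A}z_x$ and $c(A,A')=\sum_{x\in A,\,y\in A'}c(x-y)$. The complement $A^c$ is taken in $V$, and $1_A$ is the indicator of $A$.

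The letter $C$ denotes positive constants that depend only on the couplings and may change from line to line. The symbol $\asymp$ means equality up to such constants. Throughout, $f$ is small and $M$ is large given $f$.

## APPENDIX B: CLUSTERS OF THE SPANNING TREE

### 1. The infinite-volume limit

By the transfer-current theorem [17], probabilities involving finitely many edges are determinants of Fourier sums. For edges $\{x,y\}$ and $\{x',y'\}$ the summand is proportional to

$$(e^{iq\cdot x}-e^{iq\cdot y})(e^{-iq\cdot x'}-e^{-iq\cdot y'})/K(q).$$

It is bounded, since $K(q)\ge|q|^2/C$. The sums therefore converge as $M\to\infty$ to the integrals that define the wired spanning forest of $\mathbb Z^D$. The events in (4.6) and (4.7) involve finitely many edges, so we may work in this forest.

The forest is generated by Wilson's algorithm [17], with a random walk of step distribution $c$. The branch from any site to infinity is a loop-erased walk. Further branches are loop erasures of independent walks, stopped when they hit the part already constructed.

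The Green function of the walk obeys

$$G(x)\le C(1+|x|)^{\alpha-D}.\tag{B1}$$

In case (i) this is Spitzer's estimate for centered walks of finite variance in three dimensions [18]. In case (ii) it follows by summing the bound $p_n(x)\le C\min(n^{-D/\alpha},n|x|^{-D-\alpha})$ of Bass and Levin [19].

Write $\Delta h(x)=\sum_yc(y-x)[h(y)-h(x)]$. Let $\chi_r$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $Q_r$ and to $0$ outside $Q_{2r}$, with second derivatives at most $Cr^{-2}$. Since $c$ is even, (2.3) gives

$$|\Delta\chi_r|\le Cr^{-\alpha}.\tag{B2}$$

### 2. Clusters are not large

Condition on an initial segment $\gamma$ of a loop-erased walk, with its tip at $0$. The continuation is the loop erasure of a walk $X$ from $0$ conditioned never to return to $\gamma$ [20]. We show that, whatever $\gamma$ is, the continuation leaves $Q_r$ by a step longer than $r$ with probability at least $1/[C\ln^a(2+r)]$.

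For the unconditioned walk, let $t$ be the first positive time at which $X$ lies in $\gamma$ or outside $Q_r$, and let $m=\mathbb Et$. Summing over the last step, and applying optional stopping to $\chi_{r/2}$, we get

$$\mathbb P(X_t=y)\asymp m\,c(y)\quad(|y|>2r),\qquad\mathbb P(X_t\notin Q_r)\le Cmr^{-\alpha}.\tag{B3}$$

Let $h(y)$ be the probability that a walk from $y$ never visits $\gamma\cup Q_{4r}$, and let $I=\sum_yc(y)h(y)$. With probability $\mathbb Eh(X_t)\asymp mI$, the walk jumps from $Q_r$ to the outside of $Q_{4r}$ and then avoids $\gamma\cup Q_{4r}$ forever. This jump survives loop erasure. It thus suffices to show that the total probability $Z$ of never returning to $\gamma$ satisfies

$$Z\le CmI\ln^a(2+r).\tag{B4}$$

Decomposing according to the last visit to $Q_{4r}$ from time $t$ on,

$$Z\le\mathbb Eh(X_t)+\sum_{y\in Q_{4r}}\mathbb E\big[G(X_t-y);\,X_t\notin Q_r\big]\,\Delta h(y).$$

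For $y\in Q_{3r}$ we have $\Delta h(y)\le CI$. The sum of $G(X_t-y)$ over these $y$ is at most $Cr^\alpha$. By (B3), they contribute at most $CmI$.

For $y\in Q_{4r}\setminus Q_{3r}$ we separate $|X_t|\le2r$ from $|X_t|>2r$. By (B1) and (B3), the expectation is at most

$$Cmr^{-\alpha}r^{\alpha-D}+Cm\sum_{|x|>2r}c(x)G(x-y)\le Cmr^{-D}.$$

The function $h$ vanishes on $\gamma\cup Q_{4r}$ and is harmonic elsewhere, so $\Delta h\ge0$ everywhere. Consequently

$$\sum_{y\in Q_{4r}}\Delta h(y)\le\sum_y\chi_{4r}(y)\,\Delta h(y)=\sum_yh(y)\,\Delta\chi_{4r}(y)\le Cr^D\ln^a(2+r)\,I.$$

The last step uses $|\Delta\chi_{4r}(y)|\le Cr^D\ln^a(2+r)\,c(y)$ for $|y|>4r$. This follows from (B2) when $|y|\le16r$, and directly from (2.2) otherwise. We have proved (B4).

Repeat the argument each time the loop-erased walk leaves the cube of radius $r$ around the previous tip. Without a long step, each stage moves the tip by at most $2r$. The probability of travelling a distance $\lambda r/4$ with no step longer than $r$ is therefore at most $C\exp[-\lambda/(C\ln^a(2+r))]$.

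If the $r$-cluster of $x$ has diameter larger than $\lambda r$, it contains a path from $x$ to a distance larger than $\lambda r/2$, lying inside $Q(x,2\lambda r)$. When the forest is oriented towards infinity, this path is the union of two directed paths. One of them travels at least $\lambda r/4$. A union bound over its starting point gives (4.6).

### 3. Clusters fill space

Let $r<|x-y|\le2r$. Run independent walks from $x$ and $y$ in continuous time. Let $X'$ and $Y'$ be these walks killed at their first step longer than $r$. Their Green function obeys

$$G'(w)\ge r^{\alpha-D}(\ln r)^{-C}\qquad(|w|\le3r).\tag{B5}$$

To see this, split the short steps into a part uniform on $Q_r\setminus\{0\}$, with rate $\min_{0<|w|\le r}c(w)$ per site, and a remainder. Take a time between $\epsilon r^\alpha/2$ and $\epsilon r^\alpha$, with $\epsilon$ a small constant. By (2.3), with probability at least $1/4$ there has been no long step and the remainder has moved by at most $r$. Independently, with probability at least $(\ln r)^{-C}$, there have been exactly eight uniform steps. Their sum takes each value in $Q_{4r}$ with probability at least $r^{-D}/C$. Integration over time gives (B5).

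Let $\mathcal I$ be the sum over $Q(x,r)$ of the products of the local times of $X'$ and $Y'$. By (B5), $\mathbb E\mathcal I\ge r^{2\alpha-D}(\ln r)^{-C}$. By the Markov property and the Cauchy–Schwarz inequality,

$$\mathbb E\mathcal I^2\le4\Big[\max_{w'}\sum_{w\in Q(x,r)}G(w-w')^2\Big]^2\le Cr^{2(2\alpha-D)}\ln^2r .$$

This is the only place where $D\le2\alpha$ is used. Hence $X'$ and $Y'$ intersect with probability at least $(\mathbb E\mathcal I)^2/\mathbb E\mathcal I^2\ge(\ln r)^{-C}$.

Lyons, Peres and Schramm [21] proved that, for two independent transient or killed chains with the same transition law, loop-erasing one of them reduces the intersection probability by a factor at most $2^8$. So $Y'$ meets the loop erasure of $X'$ with probability $p\ge(\ln r)^{-C}$.

The lifetimes have mean at most $Cr^\alpha\ln^ar$. By (2.3) and Doob's inequality, both killed walks stay in $Q(x,R)$ with probability at least $1-p/2$, for a suitable $R=r\ln^Cr$.

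The step that kills $X'$ is independent of $X'$ and $Y'$. For any fixed $k$, it is longer than $kR$ with probability at least $(\ln r)^{-C}$. After such a step, the expected time spent in $Q(x,2R)$ is at most $CR^D(kR)^{\alpha-D}$. A walk that reaches $Q(x,R)$ spends an expected time at least $R^\alpha/C$ in $Q(x,2R)$, by (B2). For large $k$, the walk therefore never returns to $Q(x,R)$ with probability at least $1/2$.

When all these events occur, the branch of $x$ in Wilson's algorithm begins with the loop erasure of $X'$, and the rest of it avoids $Q(x,R)$. The branch of $y$ joins it by short steps inside $Q(x,R)$. This proves (4.7).

## APPENDIX C: ACTIVATED MOTION IN A LARGE SAMPLE

We prove (6.1). Give each site two Poisson clocks of rate one, for upward and downward jumps, with independent uniform variables to decide acceptance. Two processes driven by the same clocks stay ordered at a site if, whenever their heights there are equal, the lower one has the smaller force.

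### 1. Droplets

Let $z^*$ be the local force in $u^*$ at drive $3f$. Consider an integer field $n\ge0$ of mass $|n|=\sum_yn_y\le S$. Since $(n_y-n_{y'})^2\ge|n_y-n_{y'}|$,

$$\tfrac12\langle n,Kn\rangle-\langle z^*,n\rangle\ \ge\ \sum_{k\ge1}E_{z^*}(\{n\ge k\})\ \ge\ f|n|.\tag{C1}$$

Choose $r_0\le f^{-C}$ with $S\bar c(r_0)\le f$. Define $\hat E(n)$ by dropping from the left side of (C1) the terms $-c(y-y')n_yn_{y'}$ with $|y-y'|>r_0$. This can only raise the energy. Call *droplets* the components of the support of $n$, two sites being connected if their distance is at most $r_0$. Then $\hat E$ is additive over droplets, and a droplet of mass $s\le S$ has energy at least $fs$.

Set $\tau=e^{\kappa fS/T}$, $R_0=\tau^{3/\alpha}$ and $R=\tau^p$. The constant $p$ will be large, and $\kappa$ is then chosen small. Fix $x$ and let $Q=Q(x,R)$, which may be the whole torus.

Run an auxiliary Metropolis process with energy $\hat E$ on fields $n\ge0$ supported in $Q$, starting from $n=0$. A *nucleation* is a jump that creates a droplet of mass at least $S$. After each nucleation we reset $n=0$. The heights thus never exceed $S$.

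To bound the probability of a nucleation before time $\tau$, we may by monotonicity start instead from the Gibbs measure restricted to fields whose droplets all have mass less than $S$. Until the first nucleation, this process coincides with the stationary restricted one.

A nucleation at $y$ requires the droplets within distance $r_0$ of $y$ to have total mass $s\ge S-1$. There are at most $(Cr_0^D)^{s+1}$ such families. Each has probability at most $e^{-fs/T}$, as one sees by removing it. The probability of a nucleation is therefore at most

$$\tau|Q|\sum_{s\ge S-1}(Cr_0^D)^{s+1}e^{-fs/T}\le e^{-fS/4T}\le e^{-2S},\tag{C2}$$

for small $\kappa$ and $T\le f/(C\Lambda)$. By the strong Markov property, the number $\mathcal N$ of nucleations before time $\tau$ satisfies $\mathbb P(\mathcal N\ge i)\le e^{-2Si}$.

### 2. Comparison with the driven system

Let $b(w)=\lfloor(|w|/2R)^{\alpha/2}\rfloor$, which vanishes on $Q_R$. For any initial configuration define

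$$k_0=\max_y\,[u_y(0)-u^*_y-b(y-x)].$$

Let $k$ start at $k_0$ and increase by $S$ at each nucleation. We want to propagate the inequality

$$u_y-u^*_y-k\le n_y,\tag{C3}$$

which holds initially on $Q$ and is preserved by the resets.

Two events are needed. Let $\nu_y$ be the number of upward rings at $y$ before time $\tau$. The first event is that, for all $y\in Q$,

$$\sum_{|y'-y|>R_0}c(y'-y)\,[b(y'-x)+\nu_{y'}]\le f.\tag{C4}$$

The left side has mean at most $C\tau^{-3/2}\ll f$, and the weights are at most $C\tau^{-6}$. A Chernoff bound for the Poisson variables shows that (C4) fails with probability at most $|Q|e^{-\tau^3}$.

Call the sites outside $Q$ *exposed*. A site of $Q$ becomes exposed if one of its clocks rings while an exposed site lies within distance $R_0$. The second event is that $x$ is not exposed at time $\tau$. Exposure requires a time-ordered chain of $m=\lfloor R/R_0\rfloor$ rings ending at $x$. Its probability is at most $[2\tau(2R_0+1)^D]^m/m!$, which is less than $e^{-\tau^3}$ for large $p$.

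Given (C4), the inequality (C3) holds at all unexposed sites. Consider a ring that leaves $y$ unexposed, with equality in (C3) at $y$. We compare the true force at $y$ with the auxiliary one.

* Sites within distance $r_0$ contribute no more than in the auxiliary process.
* Sites at distance between $r_0$ and $R_0$ add at most $S\bar c(r_0)\le f$.
* More distant sites add at most $f$, by (C4).

The auxiliary drive is larger by $2f$, so the order is preserved.

On the two events we thus have $u_x(\tau)-u_x^*\le k_0+S(\mathcal N+1)$. Otherwise, which happens with probability at most $e^{-\tau^2}$, we use $u_x(\tau)-u^*_x\le k_0+\nu_x$ and the Cauchy–Schwarz inequality. Altogether,

$$\mathbb E\,e^{u_x(\tau)-u^*_x}\le3e^{S+k_0}\le3e^S\sum_ye^{u_y(0)-u^*_y-b(y-x)}.$$

Sum over $x$ and use $\sum_we^{-b(w)}\le CR^D$. The mean of $\sum_xe^{u_x-u_x^*}$ grows by a factor at most $Ce^SR^D$ in each interval of length $\tau$. Iterating,

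$$v\tau\le S+D\ln R+C\le\sqrt\tau .$$

Hence $v\le e^{-\kappa fS/2T}$, which is (6.1).
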